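\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\divo}{div}

\begin{document}
\title{On a short existence proof for critical variable exponent vectorial diffusion flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diffusion models in image restoration often involve an exponent which depends on time and space and reaches the critical value $1$. Prasath and Vorotnikov constructed weak solutions of the corresponding vectorial $p(t,x)$-Laplacian flow by a higher-order regularization, a fixed point argument and two successive limits. We obtain their theorem from a single sequence of ordinary differential equations. The variational inequality in their definition reduces to a lower bound for the dissipated energy, and this bound follows by integrating three pointwise inequalities over three disjoint sets. No theory of variable exponent spaces is needed. We also show by examples that three details of the original formulation have to be amended.
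\end{abstract}

\section{Conventions}

We study the Neumann problem
\begin{equation}\label{main}
\left\{\begin{array}{ll}
\partial_t u=\divo Z+f(t,x,u),\quad Z=|\nabla u|^{p(t,x)-2}\nabla u & \text{in } Q,\\
Z\nu=0 & \text{on } (0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0
\end{array}\right.
\end{equation}
for $u:Q\to\R^N$ and $Z:Q\to\M:=\R^{N\times n}$. Here $\Omega\subset\R^n$ is a bounded Lipschitz domain, $Q_t=(0,t)\times\Omega$, $Q=Q_T$, and $p:Q\to[1,p_+]$ is measurable, with $p_+<\infty$. Our aim is a simple proof of \cite[Theorem 3.3]{PV}.

The operators $\nabla$ and $\divo$ act in $x$ only. Vectors and matrices carry the Euclidean product and norm. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, whatever the codomain. For a set $S$, $|S|$ is its Lebesgue measure and $\mathbf 1_S$ is its indicator. Lebesgue measure is omitted from integrals over sets. Constants $C$ never depend on the index $m$.

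Let $p_+'$ be the conjugate exponent of $p_+$, and put
\[
s=\min(2,p_+')>1,\qquad V=\big(L^2(\Omega)\cap W^{1,p_+}(\Omega)\big)^N .
\]
If $p_+=1$, measurability and derivatives of $V^*$-valued functions are meant in the weak-* sense.

\section{The functional framework}

\subsection{Preliminaries}

The definitions of this subsection come from \cite{PV}. The exponent is assumed throughout to be \emph{$Y$-semicontinuous}: if $z_k\to z$ in $Q$ and $p(z_k)\to1$, then $p(z)=1$. Set
\[
Y=[p=1],\qquad G=Q\setminus Y .
\]
The assumption implies that $G$ is open and that $\inf_K p>1$ for each compact $K\subset G$.

The \emph{vectorial partial variation} of $u\in L^1(Q)^N$ in an open set $O\subset Q$ is
\begin{equation}\label{vpv}
VPV(u)(O)=\sup\Big\{\int_O u\cdot\divo\Phi:\ \Phi\in C_c^1(O;\M),\ |\Phi|\le1\Big\}.
\end{equation}
When $VPV(u)(Q)<\infty$, the distribution $\nabla u$ is a finite measure by the Riesz theorem, and $VPV(u)$ extends to Borel sets as its total variation. If, in addition, $\nabla u$ is given on $G$ by a function with $\int_G|\nabla u|^p<\infty$, we say that $u$ has \emph{finite energy}. For Borel sets $U$ with $Y\subset U\subset Q$ we then write
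\[
VPV^{p(\cdot)}(u)(U)=VPV(u)(Y)+\int_{U\cap G}|\nabla u|^p .
\]
An integrable function $u$ belongs to the space $BVPV^{p(\cdot)}$ of \cite{PV} exactly when it has finite energy and $\int_G|u|^p<\infty$.

At points of $G$ let $A(\xi)=|\xi|^{p-2}\xi$, with $A(0)=0$; the dependence on $(t,x)$ is not displayed. For all $\xi,\eta\in\M$,
\begin{align}
|\xi|^p&\ge|\xi|-\mathbf 1_G &&\text{in }Q,\label{p1}\\
|\xi|^p&\ge|\eta|^p+pA(\eta)\cdot(\xi-\eta) &&\text{in }G,\label{p2}\\
|\xi|^p&\ge A(\xi)\cdot\eta+A(\eta)\cdot(\xi-\eta) &&\text{in }G.\label{p3}
\end{align}
The first inequality is evident, the second is the convexity of $|\cdot|^p$, and the third is the monotonicity $(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge0$.

\subsection{A lower bound for the energy}

\begin{lemma}\label{L:low}
Let $u_m\in L^1(0,T;W^{1,1}(\Omega))^N$ converge to $u$ in $L^1(Q)^N$. Suppose that $A(\nabla u_m)\to Z$ weakly-* in $L^{p_+'}(G;\M)$ and that
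\[
E:=\limsup_{m\to\infty}\int_Q|\nabla u_m|^p<\infty .
\]
Then $u$ has finite energy, and
\begin{equation}\label{low}
VPV^{p(\cdot)}(u)(U)+\int_{Q\setminus U}\big[Z\cdot W+A(W)\cdot(\nabla u-W)\big]\le E
\end{equation}
for every $W\in L^{p_+}(Q;\M)$ and every Borel set $U$ with $Y\subset U\subset Q$.
\end{lemma}

\begin{proof}
1. By \eqref{p1}, $\nabla u_m$ is bounded in $L^1(Q;\M)$. Integration by parts in \eqref{vpv} gives
\begin{equation}\label{lsc}
VPV(u)(O)\le\liminf_{m\to\infty}\int_O|\nabla u_m|<\infty\qquad\text{for open }O\subset Q .
\end{equation}
If $D\Subset G$ is open, then $r=\inf_Dp>1$ and $\nabla u_m$ is bounded in $L^r(D;\M)$. Since $\nabla u_m\to\nabla u$ as distributions, $\nabla u$ is a function on $G$, and $\nabla u_m\to\nabla u$ weakly in $L^1(K;\M)$ for every compact $K\subset G$.

2. Take a compact set $K\subset G$ on which $\nabla u$ and $W$ are bounded. With $\xi=\nabla u_m$, integrate
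\begin{itemize}
\item \eqref{p1} over $Q\setminus K$,
\item \eqref{p2} with $\eta=\nabla u$ over $K\cap U$,
\item \eqref{p3} with $\eta=W$ over $K\setminus U$,
\end{itemize}
and add the results. The set $Q\setminus K$ is open and contains $Y$, so \eqref{lsc} applies to the first right-hand side. The other two are affine in $\nabla u_m$ and $A(\nabla u_m)$ with bounded coefficients, so their integrals converge. Therefore
\begin{equation}\label{lowK}
E\ge VPV(u)(Y)-|G\setminus K|+\int_{K\cap U}|\nabla u|^p+\int_{K\setminus U}\big[Z\cdot W+A(W)\cdot(\nabla u-W)\big].
\end{equation}

3. By inner regularity of Lebesgue measure, there is an increasing sequence of such sets $K$ with $|G\setminus K|\to0$. For $U=Q$, \eqref{lowK} and monotone convergence give $\int_G|\nabla u|^p\le E$, so $u$ has finite energy. The last integrand in \eqref{lowK} is thus dominated by $|Z||W|+2|W|^p+|\nabla u|^p\in L^1(G)$. For general $U$ we may now pass to the limit along the same sequence, which yields \eqref{low}.
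\end{proof}

\begin{remark}
The idea of using \eqref{p1} near $Y$ and weak compactness away from $Y$ is taken from the proof of \cite[Theorem 2.12]{PV}; for the stationary theory see \cite{HHL,HHLT}. The use of \eqref{p3} is Minty's monotonicity device, see \cite[Chapter 2]{Lions}. Lemma \ref{L:low} carries out both at once.
\end{remark}

\section{The critical vectorial $p(t,x)$-Laplacian flow}

Let the fidelity term $f:Q\times\R^N\to\R^N$ be measurable in $(t,x)$ and continuous in the last variable, with
\begin{equation}\label{growth}
|f(t,x,v)|\le\tilde f(t,x)+C|v|,\qquad \tilde f\in L^2(Q).
\end{equation}
We abbreviate $f(t,x,u(t,x))$ to $f(u)$.

\subsection{Weak solutions}

\begin{definition}[cf.\ {\cite[Definition 3.1]{PV}}]\label{D}
Let $u\in C_w([0,T];L^2(\Omega)^N)\cap W^{1,s}(0,T;V^*)$ have finite energy, and let $Z\in L^{p_+'}(Q;\M)$ satisfy $|Z|\le1$ a.e.\ in $Y$. We call $(u,Z)$ a \emph{weak solution} of \eqref{main} if the following hold.

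i) For a.a.\ $t\in(0,T)$ and all $v\in V$,
\begin{equation}\label{eq}
\langle u',v\rangle+(Z,\nabla v)=(f(u),v).
\end{equation}

ii) Whenever $w\in L^{p_+}(0,T;W^{1,p_+}(\Omega))^N\cap W^{1,1}(0,T;L^2(\Omega))^N$ and $U$ is open with $Y\subset U\subset Q$,
\begin{multline}\label{vi}
\|u(T)-w(T)\|^2+2\int_Q\partial_tw\cdot u+2\,VPV^{p(\cdot)}(u)(U)\\
\le\|u_0-w(0)\|^2+\|w(T)\|^2-\|w(0)\|^2+2\int_UZ\cdot\nabla w\\
+2\int_{Q\setminus U}A(\nabla w)\cdot(\nabla w-\nabla u)+2\int_Qf(u)\cdot(u-w).
\end{multline}

iii) $u(0)=u_0$.
\end{definition}

\begin{observation}\label{O:red}
Conditions i) and iii) together say that
\begin{equation}\label{int}
(u(t),v)=(u_0,v)+\int_{Q_t}\big[f(u)\cdot v-Z\cdot\nabla v\big],\qquad t\in[0,T],\ v\in V .
\end{equation}
We claim that, under \eqref{int}, inequality \eqref{vi} is equivalent to
\begin{multline}\label{red}
VPV^{p(\cdot)}(u)(U)+\int_{Q\setminus U}\big[Z\cdot\nabla w+A(\nabla w)\cdot(\nabla u-\nabla w)\big]\\
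\le\frac12\|u_0\|^2-\frac12\|u(T)\|^2+\int_Qf(u)\cdot u .
\end{multline}

Indeed, let first $w\in C^1([0,T];V)$. Put $v=\partial_tw(t)$ in \eqref{int} and integrate in $t$. By Fubini's theorem,
\[
\int_Qu\cdot\partial_tw=(u_0,w(T)-w(0))+\int_Q\big[f(u)\cdot(w(T)-w)-Z\cdot\nabla(w(T)-w)\big].
\]
Using \eqref{int} again, with $t=T$ and $v=w(T)$, we obtain
\begin{equation}\label{parts}
\int_QZ\cdot\nabla w=(u_0,w(0))-(u(T),w(T))+\int_Qu\cdot\partial_tw+\int_Qf(u)\cdot w .
\end{equation}
Any $w$ admitted in ii) is a limit of such functions in both of the spaces named there: reflect it at $t=0,T$ and mollify in time. Each term of \eqref{parts} is continuous under this convergence, so \eqref{parts} holds for all these $w$. Subtracting \eqref{parts} from \eqref{red}, multiplying by $2$ and completing the squares gives exactly \eqref{vi}.
\end{observation}

\begin{theorem}\label{T}
Let $u_0\in L^2(\Omega)^N$, and let $v\mapsto v\cdot f(t,x,v)$ be concave for a.a.\ $(t,x)\in Q$. Then \eqref{main} has a weak solution $(u,Z)$. Moreover,
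\begin{itemize}
\item[a)] $u\in W^{1,p_+'}(0,T;V^*)$ if $p_+\ge2$, or if $\tilde f\in L^{p_+'}(0,T;L^2(\Omega))$;
\item[b)] $u\in BVPV^{p(\cdot)}$ if $p_+\le2$, or if $p$ is uniformly continuous.
\end{itemize}
\end{theorem}

\begin{remark}\label{R:diff}
This is \cite[Theorem 3.3]{PV} with three amendments: we state the continuity of $f$ in $v$, and we attach conditions to the memberships in a) and b), which \cite{PV} includes in the definition of a solution. Section \ref{s:ex} shows that the statement is false if any one of these amendments is dropped. The argument of \cite{PV} itself uses the continuity of $f$, bounds $u'$ with the time exponent $s$ only, and gives no bound on $\int_G|u|^p$ in the final limit. For $p_+=2$, which covers the usual imaging range $1\le p\le2$, both a) and b) apply with no further condition.
\end{remark}

\subsection{Digression: on compactness in $L^1$}

The next lemma is a version of a classical tool for Galerkin approximations, cf.\ \cite{Hopf,LM}.

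\begin{lemma}\label{L:comp}
Let $u_m$ be bounded in $L^1(0,T;W^{1,1}(\Omega))^N$. Suppose that $\|u_m(t)\|\le C$ and $u_m(t)\to u(t)$ weakly in $L^2(\Omega)^N$ for all $t$. Then $u_m\to u$ in $L^1(Q)^N$.
\end{lemma}

\begin{proof}
For $\epsilon>0$, the functions
\[
h_m(t)=\big(\|u_m(t)-u(t)\|_{L^1(\Omega)}-\epsilon\|\nabla u_m(t)\|_{L^1(\Omega)}\big)^+
\]
are uniformly bounded. Fix $t$. If $h_m(t)>0$ for infinitely many $m$, then along these indices $u_m(t)$ is bounded in $W^{1,1}(\Omega)^N$, and so tends to $u(t)$ in $L^1(\Omega)^N$ by Rellich's theorem. Thus $h_m(t)\to0$ in any case. Dominated convergence gives $\limsup\|u_m-u\|_{L^1(Q)}\le\epsilon\sup_m\|\nabla u_m\|_{L^1(Q)}$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{T}}

\begin{proof}
1. For $0<\lambda<1$, concavity gives $\lambda v\cdot f(t,x,v)\le\lambda v\cdot f(t,x,\lambda v)$. Divide by $\lambda$, apply \eqref{growth} and let $\lambda\to0$ to get
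\begin{equation}\label{sign}
v\cdot f(t,x,v)\le\tilde f(t,x)|v| .
\end{equation}

2. The space $V$ is separable, and $C^\infty(\overline\Omega)^N$ is dense in it because $\Omega$ is Lipschitz. Hence $L^2(\Omega)^N$ has an orthonormal basis $\{e_j\}\subset C^\infty(\overline\Omega)^N$ whose span is dense in $V$. We seek $u_m(t)=\sum_{j\le m}c_j(t)e_j$ such that
\begin{equation}\label{gal}
(u_m(t),e_j)=(u_0,e_j)+\int_{Q_t}\big[f(u_m)\cdot e_j-Z_m\cdot\nabla e_j\big],\qquad j\le m,
\end{equation}
where
\[
Z_m=A(\nabla u_m)\ \text{ in }G,\qquad Z_m=\frac{\nabla u_m}{|\nabla u_m|+1/m}\ \text{ in }Y .
\]
This is a Cauchy problem $c'=F(t,c)$ in $\R^m$. The function $F$ is measurable in $t$, continuous in $c$, and bounded by an integrable function of $t$ when $c$ stays in a ball. By Carath\'eodory's theorem \cite[Chapter 2]{CL}, there is an absolutely continuous solution, which can be continued as long as it remains bounded.

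Multiply the equation for $c_j'$ by $c_j$, sum over $j$ and integrate. Since $Z_m\cdot\nabla u_m\ge|\nabla u_m|^p-1/m$, we find
\begin{equation}\label{en}
\frac12\|u_m(t)\|^2+\int_{Q_t}|\nabla u_m|^p\le\frac12\|u_0\|^2+\frac{|Q|}m+\int_{Q_t}f(u_m)\cdot u_m .
\end{equation}
By \eqref{growth} and Gr\"onwall's lemma, $u_m$ exists on $[0,T]$, and
\begin{equation}\label{bd}
\sup_t\|u_m(t)\|+\int_Q|\nabla u_m|^p+\|f(u_m)\|_{L^2(Q)}+\|Z_m\|_{L^{p_+'}(Q)}\le C .
\end{equation}
For the last term we used that $|Z_m|\le1$ in $Y$ and $(p-1)p_+'\le p$ in $G$.

3. Fix $j$. By \eqref{gal} and \eqref{bd}, the functions $(u_m(\cdot),e_j)$, $m\ge j$, are bounded in $W^{1,s}(0,T)$, and hence equicontinuous. By the Arzel\`a--Ascoli theorem, along a diagonal subsequence they converge uniformly for every $j$. As $\|u_m(t)\|\le C$, the same is true with any element of $L^2(\Omega)^N$ in place of $e_j$. So there is $u\in C_w([0,T];L^2(\Omega)^N)$ with
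\[
u_m(t)\to u(t)\quad\text{weakly in }L^2(\Omega)^N\text{ for every }t\in[0,T].
\]
By \eqref{p1} and \eqref{bd}, Lemma \ref{L:comp} applies. After a further extraction,
\[
u_m\to u\ \text{ in }L^1(Q)^N\text{ and a.e.},\qquad Z_m\to Z\ \text{ weakly-* in }L^{p_+'}(Q;\M),
\]
and $|Z|\le1$ a.e.\ in $Y$. The sequences $f(u_m)$ and $|u_m|$ are bounded in $L^2(Q)$ and converge a.e.\ to $f(u)$ and $|u|$, so they also converge weakly in $L^2(Q)$.

Letting $m\to\infty$ in \eqref{gal} gives \eqref{int} for $v=e_j$, and then for all $v\in V$ by density. Thus i) and iii) hold, and
\begin{equation}\label{der}
\|u'(t)\|_{V^*}\le C\big(1+\|\tilde f(t)\|+\|Z(t)\|_{L^{p_+'}(\Omega)}\big).
\end{equation}
In particular, $u\in W^{1,s}(0,T;V^*)$.

4. The functions $\tilde f|u_m|-f(u_m)\cdot u_m$ are nonnegative by \eqref{sign}, and $\int_Q\tilde f|u_m|\to\int_Q\tilde f|u|$. Fatou's lemma therefore gives $\limsup\int_Qf(u_m)\cdot u_m\le\int_Qf(u)\cdot u$. Also $\|u(T)\|\le\liminf\|u_m(T)\|$. Hence \eqref{en} implies
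\[
\limsup_{m\to\infty}\int_Q|\nabla u_m|^p\le\frac12\|u_0\|^2-\frac12\|u(T)\|^2+\int_Qf(u)\cdot u .
\]
By Lemma \ref{L:low} with $W=\nabla w$, the function $u$ has finite energy and satisfies \eqref{red}. By Observation \ref{O:red}, $(u,Z)$ is a weak solution.

5. Assertion a) is read off from \eqref{der}. If $p_+\le2$, assertion b) follows from $|u|^p\le1+|u|^2$.

If $p$ is uniformly continuous, cover $Q$ by finitely many cylinders $I\times\omega\subset Q$, with $\omega$ a Lipschitz domain, on each of which $p$ oscillates by at most $2/n$. On such a cylinder, $r:=\inf p\le p\le\sigma:=r+2r/n$. Apply the Gagliardo--Nirenberg inequality
\[
\int_\omega|v|^\sigma\le C\|v\|_{L^2(\omega)}^{2r/n}\Big(\int_\omega|\nabla v|^r+\|v\|_{L^2(\omega)}^r\Big)
\]
to $v=u_m(t)$ and integrate over $I$. By \eqref{bd} and Fatou's lemma, $u\in L^\sigma(I\times\omega)^N$. Hence $\int_Q|u|^p<\infty$.
\end{proof}

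\begin{remark}
Concavity entered only through \eqref{sign}, and $U$ could be any Borel set between $Y$ and $Q$. In particular, the theorem also holds, without concavity, when $|f(t,x,v)|\le\tilde f(t,x)$.
\end{remark}

\begin{remark}
In \cite{PV}, the flux is regularized and the Riesz operator of a high-order Sobolev space is added. The resulting problem is solved by Schaefer's theorem, interpolation and the Aubin--Lions--Simon lemma. An approximate form of \eqref{vi}, obtained by testing with $u-w$, is then carried through two limits. Thanks to Observation \ref{O:red}, our approximations never have to be tested with $w$, and the classical Galerkin scheme \cite{Hopf,Lions} is enough.

For exponents separated from $1$, Galerkin's method is standard \cite{AS}, and merely measurable exponents are treated in \cite{AZ}. For time-independent integrands with possibly linear growth, the gradient flow is characterized in \cite{GLM} under continuity assumptions in $x$. None of these results is used above.
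\end{remark}

\subsection{Necessity of the amendments}\label{s:ex}

The following scalar examples justify Remark \ref{R:diff}. They play no role in the proof.

\begin{observation}
\emph{Measurability of $f$ in $v$ is not enough.} Let $u_0=0$, and let $f(v)=-1$ for $v>0$ and $f(v)=1$ for $v\le0$. Then $vf(v)=-|v|$ is concave. Inequality \eqref{vi} with $w=0$ and $U=Q$ gives $\int_Q|u|\le0$, so $u=0$. Now \eqref{eq} with $v=1$ reads $0=|\Omega|$. Thus there is no weak solution.
\end{observation}

\begin{observation}
\emph{The membership in a) can fail for every $p_+<2$.} Let $f=h(t)$ with $h\in L^2(0,T)\setminus L^{p_+'}(0,T)$. Then \eqref{eq} gives $\langle u',1\rangle=|\Omega|h$, so no weak solution lies in $W^{1,p_+'}(0,T;V^*)$.
\end{observation}

\begin{observation}
\emph{The membership in b) can fail for every $p_+>2$.} Let $n=3$ and $f=0$. For a small $c>0$, choose open balls $B_k$ of radii $r_k=c2^{-k}$ whose concentric doubles are disjoint and lie in $\Omega$. Let $p=p_+$ on $(0,T)\times\bigcup_kB_k$ and $p=1$ elsewhere. This exponent is $Y$-semicontinuous. Put
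\[
a_k=k^{-1}r_k^{-3/2},\qquad u_0=\sum_ka_k\mathbf 1_{B_k}\in L^2(\Omega).
\]
Given a weak solution, use \eqref{int} with $v=(1-\operatorname{dist}(x,B_k)/\epsilon)^+$, $\epsilon<r_k$. We have $|Z|\le1$ a.e.\ where $\nabla v\ne0$, so letting $\epsilon\to0$ gives
\[
\Big|\int_{B_k}(u(t)-u_0)\Big|\le4\pi r_k^2T .
\]
Hence the mean of $u(t)$ over $B_k$ is at least $a_k-3T/r_k$, which exceeds $a_k/2$ for large $k$. By Jensen's inequality,
\[
\int_G|u|^p\ge T|B_k|(a_k/2)^{p_+}\to\infty\qquad\text{as }k\to\infty .
\]
So no weak solution lies in $BVPV^{p(\cdot)}$.
\end{observation}

\begin{thebibliography}{99}

\bibitem{AZ} Yu.~A. Alkhutov and V.~V. Zhikov. Existence theorems for solutions of parabolic equations with variable order of nonlinearity. \emph{Proc. Steklov Inst. Math.}, 270:15--26, 2010.

\bibitem{AS} S. Antontsev and S. Shmarev. \emph{Evolution PDEs with Nonstandard Growth Conditions}. Atlantis Press, 2015.

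\bibitem{CL} E.~A. Coddington and N. Levinson. \emph{Theory of Ordinary Differential Equations}. McGraw-Hill, 1955.

\bibitem{GLM} W. G\'orny, M. {\L}asica, and A. Matsoukas. Euler--Lagrange equations for variable-growth total variation. arXiv:2504.13559, 2025.

\bibitem{HHL} P. Harjulehto, P. H\"ast\"o, and V. Latvala. Minimizers of the variable exponent, non-uniformly convex Dirichlet energy. \emph{J. Math. Pures Appl.}, 89:174--197, 2008.

\bibitem{HHLT} P. Harjulehto, P. H\"ast\"o, V. Latvala, and O. Toivanen. Critical variable exponent functionals in image restoration. \emph{Appl. Math. Lett.}, 26:56--60, 2013.

\bibitem{Hopf} E. Hopf. \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen. \emph{Math. Nachr.}, 4:213--231, 1951.

\bibitem{LM} R. Landes and V. Mustonen. A strongly nonlinear parabolic initial boundary value problem. \emph{Ark. Mat.}, 25:29--40, 1987.

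\bibitem{Lions} J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, 1969.

\bibitem{PV} V.~B.~S. Prasath and D. Vorotnikov. On time adaptive critical variable exponent vectorial diffusion flows and their applications in image processing. arXiv:1603.06337, 2016. All numbering and comments refer to this version.

\end{thebibliography}
\end{document}
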